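# Stochastic homogenization of diffusion and subdiffusion equations without mixing in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider divergence form diffusion equations with a general memory kernel and a random, time-dependent coefficient that is a function of a Gaussian field. The classical parabolic equation and all Caputo equations of order less than one are included. We assume decay of spatial correlations at equal times, but no mixing, stationarity or continuity in time. We prove a large-scale Lipschitz estimate and show that the homogenization error is of order at most $\varepsilon^{1/2}$, $\varepsilon|\log\varepsilon|^{1/2}$ and $\varepsilon$ in dimensions $d=1$, $d=2$ and $d\ge3$. These are the optimal rates of the elliptic theory. The constants do not depend on the kernel. For media that are stationary in time we determine the effective matrix in the slow and fast regimes.

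## 1. Introduction and main results

This paper is concerned with the behaviour, for small $\varepsilon>0$, of the solution to

$$
\partial_t\big(k_0(u-u_0)+k*(u-u_0)\big)-\operatorname{div}\big(A(t,x/\varepsilon)\nabla u\big)=f,\qquad t\in(0,T),\ x\in\mathbb R^d. \tag{1.1}
$$

The convolution is taken in time over $(0,t)$, and $A$ is a random, uniformly elliptic matrix field. The choice $k_0=1$, $k=0$ gives the classical parabolic equation. The choice $k_0=0$, $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$ gives subdiffusion of order $\alpha\in(0,1)$.

For elliptic equations, the optimal rates of stochastic homogenization are known, see [2, 15, 16]. For classical parabolic equations with time-dependent coefficients, Armstrong, Bordas and Mourrat [1] proved large-scale regularity and an algebraic rate with a small exponent, assuming a finite range of dependence in space–time. Lau [22] treated high contrast, and Geng and Xu [13] recently obtained sharp error estimates for systems. A qualitative regularity theory for space–time ergodic media is given in [6].

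To our knowledge, these quantitative results all rest on stationarity and decorrelation in time as well as in space. This excludes a frozen medium carried along an arbitrary path, and media whose conservation laws force slow relaxation. For equations with memory, the closest results are those of Hu and Li [18] and of Kawamoto, Machida and Yamamoto [19], for the Caputo derivative and periodic coefficients. We show that the elliptic rates hold with no hypothesis on the time dependence, and for every kernel in the following class.

**(K)** We have $k_0\ge0$, and $k\in L^1_{loc}([0,\infty))$ is nonnegative and nonincreasing with $k(\infty)=0$. Moreover, $k_0>0$ or $k(0+)=\infty$.

The condition $k(\infty)=0$ is harmless, since only $k|_{(0,T)}$ enters (1.1). Put

$$\phi(z)=k_0z+z\int_0^\infty e^{-zt}k(t)\,dt.$$

There is a nonnegative measure $l$ with Laplace transform $1/\phi$, that is, $k_0l+k*l=1$. We define the *diffusion length*

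$$D(t)=l([0,t])^{1/2}.$$

Its inverse is the function $\Phi$, given by $(1*l)(\Phi(r))=r^2$, that Kubica, Ryszewska and Zacher [21] introduced as a substitute for scaling in the De Giorgi–Nash–Moser theory of such equations.

For the coefficients we fix $\nu,\Lambda>0$ and $\eta\in(0,1)$ and assume the following.

**(H1)** $A(t,y)=a(t,y,G(t,y))$. Here $G:\mathbb R\times\mathbb R^d\to\mathbb R^n$ is a centred, jointly measurable Gaussian field whose law is invariant under the shifts $y\mapsto y+z$, $z\in\mathbb Z^d$. The map $a$ is Borel, $\mathbb Z^d$-periodic in $y$ and $C^1$ in its last variable $g$, and

$$a\xi\cdot\xi\ge\nu|\xi|^2,\qquad |a\xi|\le\Lambda|\xi|,\qquad |\partial_ga|\le\Lambda .$$

**(H2)** $|\mathbb E[G(t,y)\otimes G(t,y')]|\le\Lambda(1+|y-y'|)^{-d-\eta}$ for all $t,y,y'$.

**(H3)** $|a(t,y,g)-a(t,y',g)|\le\Lambda|y-y'|^\eta$ and $\mathbb E|G(t,y)-G(t,y')|^2\le\Lambda|y-y'|^{2\eta}$.

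Correlations between different times are unrestricted. Static, transported, diffusing and wave-like media are admissible, see the appendix. Constants $C,c>0$ depend only on $d,n,\nu,\Lambda,\eta$, and $C_p$ may also depend on $p$. In particular, $A$ may itself depend on $\varepsilon$. We write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$ and always take $2\le p<\infty$.

Let $u_0\in H^1(\mathbb R^d)$ and $f\in L^\infty(0,T;L^2(\mathbb R^d))$. A *weak solution* of (1.1) is a function $u\in L^2(0,T;H^1(\mathbb R^d))$ that satisfies the equation, integrated over $(0,t)$, in $H^{-1}$ for a.a. $t$. It exists and is unique. We denote it by $u_\varepsilon$ and use the representative given by Lemma 2.2.

**Theorem 1.1.** *Assume (K), (H1) and (H2). For $\varepsilon>0$, $t\in(0,T)$ and $x\in\mathbb R^d$ there is a random variable $\mathcal X$, with $\|\mathcal X\|_p\le C_p$ for all $p$, such that for all bounded data $u_0,f$ as above and all $x'\in\mathbb R^d$,*

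$$
|u_\varepsilon(t,x)-u_\varepsilon(t,x')|\le C\big(|x-x'|+\varepsilon\mathcal X\big)\Big(\frac{\|u_0\|_{L^\infty}}{D(t)}+D(t)\|f\|_{L^\infty}\Big).
$$

Our main result is the error estimate. For $R\ge2$ set

$$\mu(R)=\sqrt R\ \ (d=1),\qquad \mu(R)=\sqrt{\log R}\ \ (d=2),\qquad \mu(R)=1\ \ (d\ge3).$$

**Theorem 1.2.** *Assume (K) and (H1)–(H3), and let $0<2\varepsilon\le D:=D(T)$. There is a deterministic Borel matrix function $\bar A(t)$ with*

$$\bar A(t)\xi\cdot\xi\ge\tfrac\nu2|\xi|^2,\qquad |\bar A(t)\xi|\le\tfrac{2\Lambda^2}{\nu}|\xi| \tag{1.2}$$

*and the following property. Let $u_0\in H^2(\mathbb R^d)$ and $f\in L^\infty(0,T;H^1(\mathbb R^d))$ be deterministic, and let $\bar u$ solve (1.1) with $\bar A(t)$ in place of $A(t,x/\varepsilon)$. Then, for all $p$,*

$$\sup_{0<t<T}\Big\|\,\|u_\varepsilon(t)-\bar u(t)\|_{L^2(\mathbb R^d)}\Big\|_p\le C_p\,\varepsilon\,\mu(D/\varepsilon)\,\Upsilon ,$$

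*where*

$$\Upsilon=\|\nabla u_0\|_{L^2}+D\|\nabla^2u_0\|_{L^2}+D\|f\|_{L^\infty L^2}+D^2\|\nabla f\|_{L^\infty L^2}.$$

**Remark 1.1.** Time-independent fields are admissible. For them the Laplace transform turns (1.1) into an elliptic problem, for which $\varepsilon\mu(1/\varepsilon)$ is the optimal order [2, 15]. We prove no new lower bounds. We treat scalar equations and Gaussian-driven media, so our hypotheses neither contain nor are contained in those of [1, 13].

The matrix $\bar A$ is defined in (4.2). In general it depends on $t$, $\varepsilon$, $T$ and the kernel. Effective matrices depending on $\varepsilon$ were used by Geng and Shen [12] for periodic media. Under stationarity in time, $\bar A$ can be taken constant.

**Theorem 1.3.** *In addition to the assumptions of Theorem 1.2, let the law of $A$ be invariant under time shifts. Consider (1.1) with coefficient $A(t/\delta,x/\varepsilon)$, where $\delta>0$. Then Theorem 1.2 holds with a constant matrix $\bar A=A_{\rm hom}(\psi)$ that depends only on the law of $A$ and on the function $\psi(z)=\varepsilon^2\phi(z/\delta)$. Furthermore:*

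*(i) If $D(\delta)/\varepsilon\to\infty$, then $A_{\rm hom}(\psi)$ tends to the elliptic homogenized matrix of $A(0,\cdot)$.*

*(ii) Suppose that $\operatorname{Cov}(A_{ij}(t,y),A_{ij}(0,y))\to0$ as $t\to\infty$ for all $i,j,y$. If $D(\delta)/\varepsilon\to0$, then $A_{\rm hom}(\psi)$ tends to the elliptic homogenized matrix of the periodic field $\mathbb EA(0,\cdot)$.*

**Remark 1.2.** For $\phi(z)=z^\alpha$, $0<\alpha\le1$, the critical scale is $\delta=\varepsilon^{2/\alpha}$, and there $A_{\rm hom}$ does not depend on $\varepsilon$. For $\alpha=1$ these are the three regimes known from periodic homogenization [7]. For $\phi(z)=\log(1+z)$ the transition occurs at $\log(1/\delta)\asymp\varepsilon^{-2}$.

Let us describe the argument. Assumptions (H1)–(H3) are preserved, with the same constants, if $t$ is replaced by an arbitrary Borel function of a new time variable. We call the resulting field a *time change* of $A$. The solution of (1.1) is an average of solutions of classical parabolic equations whose coefficients are time changes of $A$ along the paths of a subordinator. We homogenize these equations uniformly in the path, using correctors cut off at the length $D(T)$.

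Two points need new arguments. First, there are no cancellations in time, so the sensitivity of the corrector has to be summed over all time scales. This is possible because of Nash's decay for solutions of mean zero. Second, the effective flux depends on the whole path and is not a function of $t$. We show that its time integrals are almost local, and then replace it by its conditional expectation at the cost of a martingale.

The order of the steps is borrowed from the elliptic theory: a small rate from concentration (Yurinskii [26]), a Lipschitz estimate (Avellaneda and Lin [5], Armstrong and Smart [3]), and optimal sensitivity bounds (Gloria, Neukamm and Otto [15, 16]).

Section 2 collects the tools. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5, and the appendix contains examples.

## 2. Preliminaries and auxiliary results

The substitution $x=\varepsilon y$ multiplies $k_0,k,f$ by $\varepsilon^2$ and divides $D$ by $\varepsilon$. It therefore suffices to prove Theorems 1.1 and 1.2 for $\varepsilon=1$, which we assume until Section 5.

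### 2.1 The kernel and its subordinator

By (K), $\phi$ is the Laplace exponent of a strictly increasing subordinator $(S_\sigma)_{\sigma\ge0}$ with potential measure $l$, see [8, Chapter III]. We take $S$ independent of the medium and set $S_\sigma=0$ for $\sigma<0$. Its probability, expectation and filtration are denoted by $\mathbf P$, $\mathbf E$ and $\mathcal F_\sigma$. With $\tau_t=\inf\{\sigma:S_\sigma\ge t\}$ we have, for bounded Borel $w$,

$$\mathbf E\int_0^{\tau_t}w(t-S_\sigma)\,d\sigma=(l*w)(t). \tag{2.1}$$

**Lemma 2.1.** *For $t>0$ we have $\frac12\le D(t)^2\phi(1/t)\le e$ and*

$$\mathbf E\tau_t=D(t)^2,\qquad \mathbf E\tau_t^2\le2D(t)^4,\qquad \mathbf E\tau_t^{-1/2}\le C/D(t).$$

*Proof.* By the strong Markov property, every interval of length $t$ has $l$-measure at most $D(t)^2$. Since $1/\phi(1/t)=\int e^{-s/t}\,l(ds)$, the first claim follows. By (2.1), $\mathbf E\tau_t=D(t)^2$, and the Markov property gives

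$$\mathbf E\tau_t^2=2\,\mathbf E\int_0^{\tau_t}D(t-S_\sigma)^2\,d\sigma\le2D(t)^4.$$

The last claim follows from $\mathbf P(\tau_t\le\sigma)\le2\,\mathbf E(1-e^{-S_\sigma/t})\le2e\sigma/D(t)^2$. ∎

### 2.2 Classical parabolic estimates

Let $B(s,y)$ be measurable, bounded and uniformly elliptic. Write $\mathcal L_B=\partial_s-\operatorname{div}(B\nabla\,\cdot)$ and $Q_r=(-r^2,0]\times\{|y|<r\}$. Underlined norms refer to normalized Lebesgue measure. We use the following facts.

**(P1)** (De Giorgi–Nash, see [23, Chapter III].) There is $\gamma\in(0,1)$ such that $\mathcal L_BU=F$ in $Q_R$ implies

$$\operatorname{osc}_{Q_r}U\le C(r/R)^\gamma\big(\operatorname{osc}_{Q_R}U+R^2\|F\|_{L^\infty}\big),\qquad r\le R.$$

For $F=0$, solutions are locally bounded by their $L^2$ norm. Solutions in $Q_1$ with Hölder boundary values satisfy a uniform Hölder estimate up to the boundary.

**(P2)** (Aronson [4].) The fundamental solution $P(s,y;s',y')$ is nonnegative, has integral one in each space variable, and is bounded by $C(s-s')^{-d/2}e^{-c|y-y'|^2/(s-s')}$. Caccioppoli's inequality on dyadic time intervals then gives

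$$\int_{s-r^2}^s\int|\nabla_{y'}P(s,y;s',y')|\,e^{|y-y'|/r}\,dy'ds'\le Cr. \tag{2.2}$$

The same holds for the adjoint equation.

**(P3)** (Caccioppoli and Meyers, see [14] or [1, Appendix B].) There is $m>2$ such that $\mathcal L_BU=F+\operatorname{div}H$ in $Q_{2r}$ implies

$$\|\nabla U\|_{\underline L^m(Q_r)}\le C\big(r^{-1}\operatorname{osc}_{Q_{2r}}U+r\|F\|_{L^\infty}+\|H\|_{L^\infty}\big).$$

We decrease $m$ so that $\kappa_0:=d(\frac12-\frac1m)<\gamma$.

**(P4)** Let $\Xi$ be the $L^{8/\eta}(-16,0)$ norm of $s\mapsto[B(s,\cdot)]_{C^{\eta/2}(|y|<4)}$. If $\mathcal L_BU=F$ in $Q_4$, then for every $q<\infty$,

$$\|\nabla U\|_{L^q(Q_1)}\le C_q(1+\Xi)^{4/\eta}\big(\operatorname{osc}_{Q_4}U+\|F\|_{L^\infty}\big).$$

This is the interior $L^q$ gradient estimate for coefficients that are measurable in time and have small mean oscillation in space [11]. The spatial mean oscillation of $B$ on a cylinder of radius $r$ is at most $C\Xi r^{\eta/4}$, so that estimate applies on cylinders of radius $c_q(1+\Xi)^{-4/\eta}$.

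**(P5)** If $B$ does not depend on $y$, spatial derivatives of solutions are solutions. Hence $\mathcal L_BU=0$ in $Q_r$ implies $|\nabla^jU|\le C_jr^{-j}\operatorname{osc}_{Q_r}U$ in $Q_{r/2}$ for $j\ge1$.

### 2.3 A representation formula

The next lemma is an operator-valued Feynman–Kac formula. See Chen [9] for time-independent generators and Kolokoltsov [20] for time-dependent ones. We choose a Borel version of $f$ whose bounds hold at every time.

**Lemma 2.2.** *Let $A$ be any bounded, uniformly elliptic Borel field, and put $B^t(s,y)=A(t-S_{-s},y)$. Let $U^t$ solve*

$$\mathcal L_{B^t}U^t=f(t-S_{-s},y)\ \text{ in }(-\tau_t,0)\times\mathbb R^d,\qquad U^t(-\tau_t)=u_0 .$$

*Then $u(t)=\mathbf E\,U^t(0)$ is the unique weak solution of (1.1).*

*Proof.* The weak formulation is equivalent to $u-u_0=l*H$, where $H=\operatorname{div}(A\nabla u)+f$. Let $\Pi_j$ be the Fourier projection onto frequencies of modulus at most $j$. Since $\operatorname{Re}(1/\phi)\ge0$ in the right half-plane, Plancherel's theorem gives

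$$\int_0^T(H,l*H)\,dt\ge0. \tag{2.3}$$

This holds first for $\Pi_jH$, and then in the limit whenever $H\in L^2H^{-1}$ and $l*H\in L^2H^1$. Applied to the difference of two solutions, (2.3) proves uniqueness.

Let $U_j^t$ be the Galerkin approximation of $U^t$ in the range of $\Pi_j$, and let $u_j(t)=\mathbf EU_j^t(0)$. Then $\|U_j^t\|_{L^2}\le\|u_0\|_{L^2}+\tau_t\|f\|_{L^\infty L^2}$. On $\{\sigma<\tau_t\}$ the Markov property gives $\mathbf E[U_j^t(-\sigma)\,|\,\mathcal F_\sigma]=u_j(t-S_\sigma)$. We integrate the Galerkin equation over $(-\tau_t,0)$ and use (2.1) to obtain

$$u_j-\Pi_ju_0=l*\Pi_j\big(\operatorname{div}(A\nabla u_j)+f\big).$$

By (2.3), the $u_j$ are bounded in $L^2H^1$. Moreover, $U_j^t(0)\to U^t(0)$ weakly in $L^2$, so $u_j(t)\to u(t)$ weakly for every $t$. Passing to the limit shows that $u$ is a weak solution. ∎

### 2.4 Two inequalities for random fields

Let $\square=[0,1)^d$. For a function $w(s,y)$ put

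$$[w]=\int\Big(\sum_{z\in\mathbb Z^d}\|w(s,\cdot)\|_{L^1(z+\square)}^2\Big)^{1/2}ds.$$

If $w$ is deterministic and integrable, then $\iint w\cdot G$ is Gaussian. Minkowski's inequality in $s$, followed by (H2) and Young's inequality on $\mathbb Z^d$, gives

$$\Big\|\iint w\cdot G\Big\|_p\le C_p[w]. \tag{2.4}$$

This is the only use of (H2) in the estimates.

From now on, *stationary* refers to the shifts by $\mathbb Z^d$ in space unless time is mentioned, and $\langle w\rangle=\mathbb E\int_\square w\,dy$. One may integrate by parts under $\langle\cdot\rangle$, as is seen by using a cut-off whose integer translates sum to one.

Let $K_\sigma$ be the heat kernel and $\star$ the convolution in space. Sums over $\rho$ or $r$ run over $1,2,4,\dots$. For jointly stationary fields $\omega_\rho$ we have

$$\Big\langle\Big|\sum_\rho\rho\,\nabla K_{\rho^2/2}\star\omega_\rho\Big|^p\Big\rangle^{1/p}\le C_p\Big(\sum_\rho\sup_y\|\omega_\rho(y)\|_p^2\Big)^{1/2}. \tag{2.5}$$

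Indeed, by the dual Littlewood–Paley inequality [17, Section 6.1], the $L^p(\mathbb R^d)$ norm of such a sum is at most $C_p\|(\sum|\omega_\rho|^2)^{1/2}\|_{L^p(\mathbb R^d)}$. Apply this to finitely many fields truncated to a large cube, take expectations, divide by the volume, and let the cube grow. Minkowski's inequality in $L^{p/2}$ then gives (2.5).

## 3. Proof of the Lipschitz estimate

In this section $B$ is any field satisfying (H1) and (H2).

### 3.1 Correctors and their sensitivity

Let $R\ge2$ and $\lambda=R^{-2}$. For $\xi\in\mathbb R^d$ let $\chi_\xi$ be the unique bounded solution of

$$\partial_s\chi_\xi+\lambda\chi_\xi-\operatorname{div}(BY_\xi)=0\ \text{ in }\mathbb R\times\mathbb R^d,\qquad Y_\xi=\xi+\nabla\chi_\xi .$$

It is given by Duhamel's formula, and (2.2) shows that $|\chi_\xi|\le CR|\xi|$. It is stationary, and $\chi_\xi(s)$ depends only on $B$ before time $s$. We write $\chi_i,Y_i$ when $\xi=e_i$. Since $\mathcal L_B(y_i+\chi_i)=-\lambda\chi_i$, (P1) and (P3) give

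$$\|Y_i\|_{\underline L^2(Q)}\le C(1+R/r)^{1-\gamma}\quad\text{for every translate }Q\text{ of }Q_r. \tag{3.1}$$

By compactness and uniqueness, almost everywhere convergence of coefficients implies locally uniform convergence of $\chi_i$ and weak $L^2_{loc}$ convergence of $Y_i$. In particular, the objects below depend measurably on $B$.

Define the deterministic matrix $b(s)$ and the vector fields $g_i,\theta_i$ by

$$b(s)e_i=\langle BY_i\rangle(s),\qquad g_i=(B-I)Y_i-(b-I)e_i,\qquad \theta_i(s)=\int_0^\infty e^{-\lambda\sigma}K_\sigma\star g_i(s-\sigma)\,d\sigma .$$

Then $\langle g_i\rangle=0$ and $\theta_i\in C(\mathbb R;H^1_{loc})$. Since $\operatorname{div}g_i=(\partial_s+\lambda-\Delta)\chi_i$, we have

$$(\partial_s+\lambda-\Delta)\theta_i=g_i,\qquad \operatorname{div}\theta_i=\chi_i. \tag{3.2}$$

The field $\theta_i$ plays the role of the usual flux corrector. Set

$$N_p=\sup_{i,s}\Big\|\,\|\nabla\theta_i(s)\|_{L^2(\square)}+R^{-1}\|\theta_i(s)\|_{L^2(\square)}\Big\|_p,\qquad M_{p,q}(r)=\sup_{i,Q}\big\|\,\|Y_i\|_{\underline L^q(Q)}\big\|_p,$$

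where $Q$ runs over the translates of $Q_r$.

**Lemma 3.1.** *Let $q\ge2$ satisfy $\frac1m+\frac1q\ge\frac12$, and put $\kappa=d(1-\frac1m-\frac1q)$. Then*

$$N_p^2\le C_p\sum_r r^{2-2\kappa}e^{-r^2/R^2}M_{p,q}(r)^2.$$

*Proof.* We omit the index $i$ and take $s=0$. Decompose

$$\theta(0)=\theta^0+\sum_\rho\rho\,K_{\rho^2/2}\star\omega_\rho,\qquad \omega_\rho=\frac1\rho\int_{\rho^2}^{4\rho^2}e^{-\lambda\sigma}K_{\sigma-\rho^2/2}\star g(-\sigma)\,d\sigma,$$

where $\theta^0$ is the contribution of $\sigma\in(0,1)$. The weighted energy estimate for the heat equation gives

$$\|\theta^0\|_{H^1(\square)}^2\le C\int_{-1}^0\int e^{-|y|}|g|^2.$$

Hence $\theta^0$ contributes at most $CM_{p,q}(1)$ to $N_p$. The function $\mathbb Eg(s,\cdot)$ is periodic with mean zero. The exponential relaxation of the heat kernel on the torus therefore yields

$$|\mathbb E\omega_\rho|\le Ce^{-\rho^2}M_{p,q}(1). \tag{3.3}$$

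To estimate the fluctuations, fix $y_0\in\square$. Up to a deterministic constant, a component of $\omega_\rho(y_0)$ equals

$$F(B)=\iint e^{\lambda s}\varphi\cdot(B-I)Y,$$

where $\varphi$ is deterministic, vanishes unless $-4\rho^2<s<-\rho^2$, and satisfies $|\varphi|\le C\rho^{-d-1}e^{-|y|/\rho}$.

**The adjoint problem.** Let $v$ solve

$$-\partial_sv-\operatorname{div}(B^T\nabla v)=\operatorname{div}\big((B-I)^T\varphi\big),\qquad v=0\ \text{ for }s\ge-\rho^2 .$$

Then $\int v(s,y)\,dy=0$ for all $s$. By (2.2),

$$|v(s,y)|\le C\rho^{-d}e^{-|y|/(4\rho)}\qquad\text{for }s\ge-16\rho^2.$$

Now let $s=-r^2$ with $r\ge4\rho$, and write $P(y')=P(-4\rho^2,y';s,y)$. Since $v$ has mean zero,

$$v(s,y)=\int\big(P(y')-P(0)\big)\,v(-4\rho^2,y')\,dy'.$$

By (P1) and (P2),

$$|P(y')-P(0)|\le C(|y'|/r)^\gamma r^{-d}e^{(|y'|-|y|)/(8r)}.$$

Consequently $|v(s,y)|\le C(\rho/r)^\gamma r^{-d}e^{-|y|/(8r)}$.

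Put $W=\varphi+\nabla v$. Up to a null set, the half-space $\{s<-\rho^2\}$ is the union of the boxes

$$\mathcal Q_{r,j}=(-4r^2,-r^2)\times r(j+\square),\qquad r\ge\rho\text{ dyadic},\ j\in\mathbb Z^d.$$

The bounds on $v$ and (P3) give the deterministic estimate

$$\|W\|_{\underline L^m(\mathcal Q_{r,j})}\le C(\rho/r)^\gamma r^{-d-1}e^{-c|j|}. \tag{3.4}$$

**Concentration.** Let $B'$ be another coefficient field, with corresponding $\chi'$ and $Y'$. The function $Z=e^{\lambda s}(\chi'-\chi)$ solves $\mathcal L_BZ=\operatorname{div}(e^{\lambda s}(B'-B)Y')$. Testing this equation with $v$, and the equation for $v$ with $Z$, we find

$$F(B')-F(B)=\iint e^{\lambda s}\,W\cdot(B'-B)Y'. \tag{3.5}$$

We now use the rotation argument of Maurey and Pisier [25]. Let $G'$ be an independent copy of $G$. Put $G_\varsigma=G\cos\varsigma+G'\sin\varsigma$ and $B_\varsigma=a(\cdot,\cdot,G_\varsigma)$. The difference quotients of $B_\varsigma$ converge pointwise and are dominated by $\Lambda(|G|+|G'|)$. Almost surely, this function has local $L^j$ norms of at most polynomial growth, for every finite $j$.

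By (3.1), (3.4), (3.5) and the weak continuity of $Y$, the map $\varsigma\mapsto F(B_\varsigma)$ is therefore Lipschitz. Its derivative is

$$\iint e^{\lambda s}\,W_\varsigma\cdot(\partial_ga\,\dot G_\varsigma)\,Y_\varsigma .$$

The pair $(G_\varsigma,\dot G_\varsigma)$ has the law of $(G,G')$. We integrate over $\varsigma\in(0,\pi/2)$ and apply (2.4) conditionally on $G_\varsigma$. This gives

$$\|F-\mathbb EF\|_p\le\|F(B_0)-F(B_{\pi/2})\|_p\le C_p\big\|\,[\,e^{\lambda s}|W||Y|\,]\,\big\|_p. \tag{3.6}$$

**Summation.** Define $\hat q\in(1,2]$ by $1/\hat q=1/m+1/q$. Since $\ell^{\hat q}\subset\ell^2$, Hölder's inequality gives

$$[w\mathbf 1_{\mathcal Q_{r,j}}]\le Cr^{2+d/\hat q}\|w\|_{\underline L^{\hat q}(\mathcal Q_{r,j})}.$$

Together with (3.3), (3.4) and (3.6), this shows that

$$a_\rho:=\sup_y\|\omega_\rho(y)\|_p\le C_p\sum_{r\ge\rho}(\rho/r)^\gamma w_r+Ce^{-\rho^2}w_1,\qquad w_r:=r^{1-\kappa}e^{-r^2/R^2}M_{p,q}(r).$$

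By (2.5), the sum over $\rho$ contributes at most $C_p(\sum a_\rho^2)^{1/2}$ to the norm of $\nabla\theta$. By Young's inequality this is at most $C_p(\sum w_r^2)^{1/2}$. The contribution to $R^{-1}\theta$ is at most

$$\sum_\rho(\rho/R)\,a_\rho\le C_p\sum_r(r/R)\,w_r.$$

Since $\sum_r(r/R)^2e^{-r^2/R^2}\le C$, the Cauchy–Schwarz inequality completes the proof. ∎

Taking $q=2$ and using (3.1) and $\kappa_0<\gamma$, we obtain a first bound:

$$N_p\le C_pR^{1-\kappa_0}. \tag{3.7}$$

### 3.2 The averaged flux and the two-scale expansion

We have no pointwise ellipticity bound for $b(s)$, so we average it in time.

**Lemma 3.2.** *Suppose that $\langle\chi_\xi(s)^2\rangle\le\nu L$ for all $s$ and all $|\xi|=1$. Then $\beta(s)=L^{-1}\int_{s-L}^sb$ satisfies (1.2). Moreover, $b-\beta=h'$ for a matrix function $h$ with $|h|\le CL$.*

*Proof.* Testing the corrector equation with $\chi_\xi$ gives

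$$\xi\cdot b\xi=\langle Y_\xi\cdot BY_\xi\rangle+\lambda\langle\chi_\xi^2\rangle+\tfrac12\tfrac d{ds}\langle\chi_\xi^2\rangle .$$

Let $E^2=L^{-1}\int_{s-L}^s\langle|Y_\xi|^2\rangle$. Then $E\ge1$, because $\langle Y_\xi\rangle=\xi$. Hence

$$\tfrac\nu2E^2\le\nu E^2-\tfrac\nu2\le\xi\cdot\beta\xi\le L^{-1}\int_{s-L}^s|b\xi|\le\Lambda E .$$

Thus $E\le2\Lambda/\nu$, and (1.2) follows. Finally, take $h(s)=\int_0^L(1-\sigma/L)\,b(s-\sigma)\,d\sigma$. ∎

**Lemma 3.3.** *Let $\bar B(s)$ be bounded, let $h'=b-\bar B$, and let $\bar U$ be a solution of $\mathcal L_{\bar B}\bar U=F$ that is smooth in $y$. Put $\Theta_i=\theta_i+he_i$ and, summing over $i$,*

$$V=\bar U+\operatorname{div}(\Theta_i\,\partial_i\bar U).$$

*Then $\mathcal L_BV=F+\operatorname{div}\mathcal R$, where*

$$|V-\bar U|\le C\big(|\nabla\theta||\nabla\bar U|+|\Theta||\nabla^2\bar U|\big),$$

$$|\mathcal R|\le C\big(\lambda|\theta||\nabla\bar U|+|\nabla\theta||\nabla^2\bar U|+|\Theta|(|\nabla^3\bar U|+|\partial_s\nabla\bar U|)\big).$$

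*Proof.* By (3.2), $V=\bar U+\chi_i\partial_i\bar U+\Theta_i\cdot\nabla\partial_i\bar U$. Hence $\nabla V=Y_i\partial_i\bar U+\mathcal R_1$, with

$$\mathcal R_1=\chi_i\nabla\partial_i\bar U+\nabla(\Theta_i\cdot\nabla\partial_i\bar U).$$

Also by (3.2),

$$(\partial_s-\Delta)(\Theta_i\partial_i\bar U)=(B-I)Y_i\partial_i\bar U-(\bar B-I)\nabla\bar U+\mathcal R_2,$$

with

$$\mathcal R_2=-\lambda\theta_i\partial_i\bar U+\Theta_i(\partial_s-\Delta)\partial_i\bar U-2\,\partial_j\theta_i\,\partial_j\partial_i\bar U.$$

We take the divergence and add $(\partial_s-\Delta)\bar U=F+\operatorname{div}((\bar B-I)\nabla\bar U)$. The claim follows with $\mathcal R=\mathcal R_2-(B-I)\mathcal R_1$. ∎

### 3.3 Approximation and iteration

Let $\mathcal G_R$ be the event that the fields $\theta_i$ with parameter $R$ satisfy

$$\|\nabla\theta\|_{\underline L^2(Q_R)}+R^{-1}\|\theta\|_{\underline L^2(Q_R)}\le R^{1-\kappa_0/2}.$$

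By (3.7) and Markov's inequality, its complement has probability at most $C_pR^{-p\kappa_0/2}$.

**Lemma 3.4.** *There is $\kappa_1>0$ such that the following holds on $\mathcal G_R$. If $\mathcal L_BU=0$ in $Q_{2R}$, then there are $\beta(s)$ satisfying (1.2) and a solution of $\mathcal L_\beta\bar U=0$ in $Q_R$ with*

$$\|U-\bar U\|_{L^\infty(Q_R)}\le CR^{-\kappa_1}\operatorname{osc}_{Q_{2R}}U.$$

*Proof.* By (3.2) and (3.7), Lemma 3.2 applies with $L=CR^{2-2\kappa_0}$. Take $\beta$ and $h$ from there, and let $\bar U$ have the same parabolic boundary values on $Q_R$ as $U$. Rescale $Q_R$ to $Q_1$ and normalize so that $0\le U\le1$. For $\zeta\in(0,\frac14)$ put

$$Q^\zeta=(-1+\zeta^2,0]\times\{|y|<1-\zeta\}.$$

By (P1), $U$ and $\bar U$ are uniformly Hölder continuous on $\overline{Q_1}$. Hence $|U-\bar U|\le C\zeta^c$ on $Q_1\setminus Q^{2\zeta}$.

By (P5), the rescaled functions of Lemma 3.3 satisfy

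$$\|V-\bar U\|_{L^2(Q^\zeta)}+\|\mathcal R\|_{L^2(Q^\zeta)}\le C\zeta^{-3}R^{-\kappa_0/2}.$$

Subtract from $V$ the solution of $\mathcal L_BZ=\operatorname{div}\mathcal R$ in $Q^\zeta$ with zero boundary values. The difference $\tilde V$ solves $\mathcal L_B\tilde V=0$. By the energy estimate, $\|\tilde V-\bar U\|_{L^2(Q^\zeta)}\le C\zeta^{-3}R^{-\kappa_0/2}$.

By (P1), the Hölder norm of $\tilde V$ on $Q^{2\zeta}$ is at most $C\zeta^{-C}$. Interpolation gives $|\tilde V-\bar U|\le C\zeta^{-C}R^{-c}$ on $Q^{2\zeta}$. The maximum principle for $U-\tilde V$ in $Q^{2\zeta}$ now yields

$$\|U-\bar U\|_{L^\infty(Q_1)}\le C(\zeta^c+\zeta^{-C}R^{-c}).$$

Choose $\zeta$ to be a constant times a small negative power of $R$. ∎

**Proposition 3.1.** *There is a random variable $\mathcal X_B\ge1$, with $\|\mathcal X_B\|_p\le C_p$ for all $p$, such that for every $R>0$ and every solution of $\mathcal L_BU=F$ in $Q_R$,*

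$$\operatorname{osc}_{Q_r}U\le C(r+\mathcal X_B)\big(R^{-1}\operatorname{osc}_{Q_R}U+R\|F\|_{L^\infty}\big),\qquad0<r\le R.$$

*The same holds around any other fixed centre.*

*Proof.* We use the iteration of [3]. Let $C_1\ge2$ be a constant, fixed below. Let $\mathcal X_B$ be the least dyadic number $\ge C_1$ such that $\mathcal G_{R'}$ holds for all dyadic $R'\ge\mathcal X_B$. A union bound gives the moment estimates.

Let $r_0\in(R/2,R]$ be a power of two, and put $r_j=c_0^jr_0$, where $c_0$ is a small power of two. Let $\ell_j$ be a best uniform approximation of $U$ on $Q_{r_j}$ by an affine function of $y$. Set

$$\mathcal E_j=r_j^{-1}\|U-\ell_j\|_{L^\infty(Q_{r_j})},\qquad O_j=r_j^{-1}\operatorname{osc}_{Q_{r_j}}U.$$

Suppose that $r_j\ge2\mathcal X_B$. By the maximum principle, $U$ differs on $Q_{r_j}$ by at most $r_j^2\|F\|_{L^\infty}$ from a solution of the homogeneous equation. Apply Lemma 3.4 to that solution, and then (P5) to $\bar U-\ell_j$. This gives

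$$\mathcal E_{j+1}\le Cc_0\,\mathcal E_j+Cc_0^{-1}\big(r_j^{-\kappa_1}O_j+r_j\|F\|_{L^\infty}\big).$$

Fix $c_0$ so that $Cc_0\le\frac12$. We also have

$$|\nabla\ell_{j+1}-\nabla\ell_j|\le C\mathcal E_j,\qquad |\nabla\ell_0|+\mathcal E_0\le CO_0,\qquad O_j\le2|\nabla\ell_j|+2\mathcal E_j.$$

If $r_J\ge2\mathcal X_B$, summation therefore gives

$$\max_{j\le J}O_j\le CO_0+C\sum_{j\le J}\mathcal E_j\le CO_0+CR\|F\|_{L^\infty}+CC_1^{-\kappa_1}\max_{j\le J}O_j .$$

For $C_1$ large the last term is absorbed. The claim follows by taking the last $r_j\ge\max(r,2\mathcal X_B)$. If there is no such $r_j$, the claim is trivial. Finally, the assumptions on $B$ are invariant under translations. ∎

*Proof of Theorem 1.1.* Fix a path of $S$ and write $\tau=\tau_t$. The field $B^t$ is a time change of $A$, and $|U^t|\le\|u_0\|_{L^\infty}+\tau\|f\|_{L^\infty}$. Proposition 3.1, with centre $(0,x)$ and $R=\sqrt\tau$, gives

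$$|U^t(0,x)-U^t(0,x')|\le C(|x-x'|+\mathcal X_{B^t})\big(\tau^{-1/2}\|u_0\|_{L^\infty}+\tau^{1/2}\|f\|_{L^\infty}\big).$$

For $|x-x'|\ge\sqrt\tau$ this follows directly from the bound on $U^t$. Put $w=D(t)\tau^{-1/2}+\tau^{1/2}/D(t)$, so that $\mathbf Ew\le C$ by Lemma 2.1. Applying $\mathbf E$ and using Lemma 2.2, we obtain the estimate with $\mathcal X=\mathbf E[w\mathcal X_{B^t}]$. Minkowski's inequality bounds the moments of $\mathcal X$. ∎

## 4. Proof of the error estimate

We now assume (H3) as well.

### 4.1 Sharp bounds for the correctors

**Proposition 4.1.** *For every field $B$ satisfying (H1)–(H3) and every $R\ge2$, we have $N_p\le C_p\,\mu(R)$.*

*Proof.* Let $\frac1q=\frac12-\frac1m$. We may assume $p\ge q$. Apply Proposition 3.1 in $Q_{4R}$ to $U=y_i+\chi_i$, for which $|\mathcal L_BU|\le C/R$. This gives $\operatorname{osc}_{Q_4}U\le C\mathcal X_B$.

By (H3) and Gaussianity, $\|B(s,y)-B(s,y')\|_j\le C_j|y-y'|^\eta$ for all finite $j$. The fractional Sobolev embedding, applied for each $s$, shows that the variable $\Xi$ in (P4) has bounded moments of every order. By (P4), $M_{p,q}(1)\le C_p$.

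Covering $Q_r$ by unit cylinders and using Minkowski's inequality in $L^{p/q}$, we get $M_{p,q}(r)\le C_p$ for all $r\ge1$. Lemma 3.1 now applies with $\kappa=d/2$ and gives

$$N_p^2\le C_p\sum_rr^{2-d}e^{-r^2/R^2}\le C_p\,\mu(R)^2.\qquad∎$$

### 4.2 Locality of the integrated flux

**Lemma 4.1.** *Let $B,B'$ be time changes of $A$ that coincide on a bounded time interval $J$. Let $b$ belong to $B$ with parameter $R$, and let $b'$ belong to $B'$ with parameter $R'\in[R,2R]$. Then*

$$\Big|\int_J(b-b')\,ds\Big|\le C\mu(R)^2\big(1+|J|\,|R^{-2}-R'^{-2}|\big).$$

*Proof.* Let $\chi^*$ be the bounded solution of

$$-\partial_s\chi^*+\lambda\chi^*-\operatorname{div}\big(B^T(e_j+\nabla\chi^*)\big)=0.$$

The field $B(-s,y)^T$ satisfies (H1)–(H3). By (3.2) and Proposition 4.1, the quantities $\langle\chi_i^2\rangle$, $\langle\chi_i'^2\rangle$ and $\langle(\chi^*)^2\rangle$ are at most $C\mu(R)^2$ at every time.

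On $J$, the difference $Z=\chi_i-\chi_i'$ solves $\mathcal L_BZ+\lambda Z=(\lambda'-\lambda)\chi_i'$. All these fields are jointly stationary. Hence, on $J$,

$$\frac d{ds}\langle\chi^*Z\rangle=\langle e_j\cdot B\nabla Z\rangle+(\lambda'-\lambda)\langle\chi^*\chi_i'\rangle .$$

The first term on the right equals $e_j\cdot(b-b')e_i$. Integrate over $J$ and use the Cauchy–Schwarz inequality. ∎

For $R'=R$ the bound is independent of the length of $J$ and of the two time changes outside $J$.

### 4.3 The effective matrix

Put $R=D(T)$, $\mu=\mu(R)$ and $L=C\mu^2$, where $C$ is so large that Lemma 3.2 applies to every time change of $A$. Let $b^t$ and $\beta^t$ be the matrices belonging to $B^t$. They depend on the path of $S$ but not on the realization of the medium. By Lemma 3.2,

$$\Big|\int_J(b^t-\beta^t)\,ds\Big|\le CL\quad\text{for every bounded interval }J. \tag{4.1}$$

We define

$$\bar A(t)=\mathbf E\,\beta^t(0). \tag{4.2}$$

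This matrix satisfies (1.2). Since $\beta^t(-\sigma)$ depends only on $B^t$ before time $-\sigma$, the Markov property of $S$ gives

$$\mathbf E[\beta^t(-\sigma)\,|\,\mathcal F_\sigma]=\bar A(t-S_\sigma),\qquad\sigma\ge0. \tag{4.3}$$

**Lemma 4.2.** *For $t<T$ let*

$$\mathfrak h=\sup_{0\le\sigma\le\tau_t}\Big|\int_0^\sigma\big(b^t(-r)-\bar A(t-S_r)\big)\,dr\Big| .$$

*Then $\mathbf E\,\mathfrak h^2\le C\mu^2R^2$.*

*Proof.* We use a martingale approximation in the manner of Gordin [10]. Let

$$H(\sigma)=\int_0^\sigma\big(\beta^t(-r)-\bar A(t-S_r)\big)\,dr.$$

This function is Lipschitz with a deterministic constant. If two paths of $S$ agree on $[0,\sigma]$, then their values of $H(\sigma)$ differ by at most $CL$, by Lemma 4.1 and (4.1). Hence $X_j=\mathbf E[H(jL)\,|\,\mathcal F_{jL}]$ satisfies

$$|X_j-H(jL)|\le CL,\qquad |X_{j+1}-X_j|\le CL .$$

By (4.3), $\mathbf E[H((j+1)L)-H(jL)\,|\,\mathcal F_{jL}]=0$. Thus $(X_j)$ is a martingale with $X_0=0$. The index $j_*=\lceil\tau_t/L\rceil$ is a stopping time for it. Doob's inequality and Lemma 2.1 give

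$$\mathbf E\max_{j\le j_*}|X_j|^2\le CL^2\,\mathbf Ej_*\le CL(R^2+L).$$

Since $\mathfrak h\le\max_{j\le j_*}|X_j|+CL$ and $L\le CR^2$, the claim follows. ∎

### 4.4 The final step

*Proof of Theorem 1.2.* Fix $t$ and a path of $S$. Write $\tau=\tau_t$ and $\Upsilon_\tau=(1+\tau/R^2)^{1/2}\Upsilon$. Let $U$ and $\bar U$ be the functions of Lemma 2.2 for $A$ and $\bar A$. The coefficient in the equation for $\bar U$ is $\bar B(s)=\bar A(t-S_{-s})$.

We differentiate that equation in $y$ and use energy estimates on $(-\tau,0)\times\mathbb R^d$. This gives

$$
\begin{aligned}
\|\nabla\bar U\|_{L^\infty L^2}+\|\nabla^2\bar U\|_{L^2L^2}&\le C\Upsilon_\tau,\\
\|\nabla^2\bar U\|_{L^\infty L^2}+\|\nabla^3\bar U\|_{L^2L^2}+\|\partial_s\nabla\bar U\|_{L^2L^2}&\le CR^{-1}\Upsilon_\tau .
\end{aligned}\tag{4.4}
$$

Next we convolve $u_0$ and $f$ in space with a fixed mollifier $\varrho$ of unit width. This changes $U(0)$ and $\bar U(0)$ in $L^2$ by at most

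$$C\big(\|\nabla u_0\|_{L^2}+\tau\|\nabla f\|_{L^\infty L^2}\big)\le C(1+\tau/R^2)\Upsilon,$$

and it replaces $\bar U$ by $\varrho\star\bar U$. For deterministic $w$ we have $\sum_z\sup_{z+\square}|\varrho\star w|^2\le C\|w\|_{L^2}^2$. Proposition 4.1 and Minkowski's inequality therefore give, for every $s$,

$$\Big\|\,\big\|(|\nabla\theta(s)|+R^{-1}|\theta(s)|)\,\varrho\star w\big\|_{L^2}\Big\|_p\le C_p\,\mu\,\|w\|_{L^2}. \tag{4.5}$$

We keep the names $U,\bar U$ for the solutions with mollified data. Apply Lemma 3.3 with $B=B^t$ and $h(s)=-\int_s^0(b^t-\bar B)$, so that $|h|\le\mathfrak h$ on $[-\tau,0]$. By (4.4) and (4.5),

$$\sup_{-\tau\le s\le0}\big\|\,\|(V-\bar U)(s)\|_{L^2}\big\|_p+\big\|\,\|\mathcal R\|_{L^2L^2}\big\|_p\le C_p\Big(\mu+\frac{\mathfrak h}R+\frac{\mu\sqrt\tau}R\Big)\Upsilon_\tau .$$

The last summand comes from the term $\lambda|\theta||\nabla\bar U|$. Almost surely $V\in L^2H^1$, and $\mathcal L_{B^t}(V-U)=\operatorname{div}\mathcal R$. Hence

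$$\|(V-U)(0)\|_{L^2}\le\|(V-\bar U)(-\tau)\|_{L^2}+C\|\mathcal R\|_{L^2L^2}.$$

Returning to the original data, we have shown that

$$\big\|\,\|U(0)-\bar U(0)\|_{L^2}\big\|_p\le C_p\Big(\mu+\frac{\mathfrak h}R\Big)\Big(1+\frac\tau{R^2}\Big)\Upsilon .$$

By the Cauchy–Schwarz inequality and Lemmas 2.1 and 4.2, the $\mathbf E$-expectation of the right-hand side is at most $C_p\mu\Upsilon$. The theorem follows from Lemma 2.2 and Minkowski's inequality. ∎

## 5. Proof of the results for media that are stationary in time

*Proof of Theorem 1.3.* After the rescaling in Section 2, the relevant time changes are $A(t/\delta-\tilde S_{-s},y)$, where the subordinator $\tilde S$ has Laplace exponent $\psi$.

**The constant matrix.** By stationarity in time, $b^t=b$ does not depend on $t$. Since $\tilde S$ has stationary increments, there is for each $R\ge2$ a matrix $A_R(\psi)$ such that

$$\mathbf E\int_Jb\,ds=|J|\,A_R(\psi)\quad\text{for all bounded intervals }J\subset(-\infty,0].$$

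In particular, (4.2) equals $A_R(\psi)$ with $R=D(T)/\varepsilon$. Letting $|J|\to\infty$ in Lemma 4.1 gives $|A_R-A_{R'}|\le C\mu(R)^2R^{-2}$ for $R'\in[R,2R]$. Thus $A_{\rm hom}(\psi)=\lim_{R\to\infty}A_R(\psi)$ exists, satisfies (1.2), and

$$|A_R(\psi)-A_{\rm hom}(\psi)|\le C\mu(R)^2R^{-2}\quad\text{uniformly in }\psi. \tag{5.1}$$

By the energy estimate and (4.4), replacing $A_R$ by $A_{\rm hom}$ changes $\bar U(0)$ in $L^2$ by at most

$$C\mu^2R^{-2}\sqrt\tau\,\Upsilon_\tau\le C\mu(1+\tau/R^2)\Upsilon.$$

This proves the first assertion.

**The two limits.** Take a sequence of parameters as in (i) or (ii). Realize the subordinators $\tilde S^j$ on one probability space and put $B_j(s,y)=A(-\tilde S^j_{-s},y)$ for $s<0$.

In case (i), Lemma 2.1 gives $\psi_j(1)\to0$, so $\tilde S^j_\sigma\to0$ in probability. Put $B_\infty=A(0,\cdot)$. The process $A(\cdot,y)$ is continuous in mean, because

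$$\mathbb E|A(t,y)-A(0,y)|=\mathbb E\int_0^1|A(r+t,y)-A(r,y)|\,dr.$$

In case (ii), $\psi_j(1)\to\infty$, so $\tilde S^j_\sigma\to\infty$ in probability for every $\sigma>0$. Put $B_\infty=\mathbb EA(0,\cdot)$.

In both cases, $Z_j=B_j-B_\infty$ satisfies $\int_JZ_j(s,y)\,ds\to0$ in mean square, for all $y$ and all bounded intervals $J\subset(-\infty,0]$. In case (ii) this uses the decay of the covariances. Along a subsequence, $Z_j\to0$ weakly-$*$ in $L^\infty$, almost surely.

Fix $R$ and a direction $\xi$. Let $\chi^j$ be the corrector of $B_j$ and put $Y^j=\xi+\nabla\chi^j$. Let $\varphi$ be a smooth vector field with compact support in $\{s<0\}$, and let $Z_j^\zeta$ be the spatial mollification of $Z_j$ at scale $\zeta$. Then

$$\iint\varphi\cdot Z_j\nabla\chi^j=\iint\varphi\cdot(Z_j-Z_j^\zeta)\nabla\chi^j-\iint\chi^j\operatorname{div}\big((Z_j^\zeta)^T\varphi\big).$$

By (H3) and (3.1), the first term is $O(\zeta^\eta)$ in mean, uniformly in $j$. The second term tends to zero almost surely, since by (P1) the $\chi^j$ lie in a fixed compact subset of $C_{loc}$. Along a further subsequence, $Z_jY^j\to0$ weakly in $L^2_{loc}$, almost surely.

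Every limit point of $\chi^j$ is therefore a bounded solution of the corrector equation for $B_\infty$. That solution is unique and independent of time, and $B_jY^j\to B_\infty Y^\infty$ weakly. By (3.1) and dominated convergence,

$$A_R(\psi_j)\xi\to\langle B_\infty Y^\infty\rangle .$$

The limit does not depend on the subsequence. It is the standard approximation, with zero-order term $R^{-2}$, of the elliptic homogenized matrix of $B_\infty$ applied to $\xi$, and it converges to that vector as $R\to\infty$ [24]. By (5.1) the limits in $j$ and $R$ may be exchanged. ∎

## 6. Appendix

We give a class of admissible media. Let $\varrho\in C_c^\infty(\mathbb R^d)$, and let $G$ be a centred real Gaussian field with covariance

$$\mathbb E\,G(t,y)G(t',y')=\int e^{i\xi\cdot(y-y')}|\hat\varrho(\xi)|^2\,c(t,t',\xi)\,d\xi,\qquad c(t,t,\xi)=1 .$$

The equal-time covariance is smooth, compactly supported and independent of $c$. Thus (H1)–(H3) hold for $A=a(G)$ whenever $a$ is $C^1$, bounded, uniformly elliptic and has a bounded derivative. Possible choices are:

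- $c=1$, a static medium;
- $c=e^{-|t-t'|}$, a medium that mixes rapidly in time;
- $c=e^{-i\xi\cdot(X(t)-X(t'))}$, a frozen medium moved along an arbitrary Borel path $X$;
- $c=e^{-|\xi|^2|t-t'|}$, the density fluctuations of a diffusing conserved quantity, whose time correlations decay only like $|t-t'|^{-d/2}$;
- $c=\cos(|\xi|(t-t'))$, a random solution of the wave equation.

The constants in Theorems 1.1 and 1.2 are the same for all these media and for all their time changes.
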